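# Pinchoff by surface diffusion in every dimension and without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wheeler constructed rotationally and reflection-symmetric spheres and tori in $\mathbb R^3$ that pinch off under surface diffusion, and proved finite-codimensional stability within the symmetric class. Starting from his self-similar profile, we construct embedded pinchoff in $\mathbb R^{n+1}$ for every $n\ge2$, in every isotopy class, and at any prescribed finite set of points. These flows, and Wheeler's, are stable in finite codimension among all perturbations.

## 1. Introduction

A family of hypersurfaces $M_t\subset\mathbb R^{n+1}$ moves by surface diffusion if its normal velocity is
$$V=-\Delta H,\qquad\text{where }\Delta X=H\nu. \tag{1}$$
The singular time will be $t=0$, and $\sigma=|t|^{1/4}$. We write points as $X=(x,z,y)\in\mathbb R^2\times\mathbb R\times\mathbb R^{n-2}$.

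### Previous results

A self-similar pinchoff profile was computed in [WMVD] and [BBW]. Wheeler proved its existence by a computer-assisted argument.

**Theorem W** ([W, Theorem 1.5]). *There are $\mu,\alpha>0$ and a smooth even $U>0$ with $U(0)=1$ such that*
$$R(z,t)=(8\mu|t|)^{1/4}\,U\big(z/(8\mu|t|)^{1/4}\big)$$
*defines a solution $\{|x|=R(z,t)\}=\sigma\Sigma$ of (1) in $\mathbb R^3$ for $t<0$. At infinity, $U(\zeta)$ has a full, termwise differentiable expansion in the powers $|\zeta|^{1-4j}$, $j\geq0$, with leading term $\alpha|\zeta|$.*

We have $8\mu$ where [W] has $4\mu$, because [W] averages the principal curvatures. By the expansion, $R$ is smooth and positive on $\{t\le0\}\setminus\{0\}$, with $R(z,0)=\alpha|z|$.

Wheeler's main theorem [W, Theorem 1.2] gives closed embedded spheres and tori in $\mathbb R^3$ that pinch at one point with blow-up limit $\Sigma$. They are rotationally and reflection-symmetric, and stable in finite codimension among symmetric data. Stability under perturbations that break the symmetry is left open in [W, Remark 1.4]. To my knowledge this is the best previous result for closed embedded solutions of (1).

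For second-order flows, conical shrinkers were realised by closed solutions in [S] and [LZ]. For mean curvature flow, [CLSZ] realises their products with Euclidean space along an orbit of rotations.

### New results

For $n\ge3$, fix a homogeneous polynomial $Q(y)$ of degree $4q\ge6$ that is positive for $y\ne0$, for example $|y|^6$. For $n=2$ put $Q=0$ and $q=1$.

A *pinched hypersurface* is a compact set $M_*\subset\mathbb R^{n+1}$ with a nonempty finite subset $S$ such that:

- $M_*\setminus S$ is a smooth embedded hypersurface;
- near each $p\in S$, in some Euclidean coordinates centred at $p$, we have $M_*=\{|x|=R(z,-Q(y))\}$.

For $n=2$ the local model is the double cone $|x|=\alpha|z|$.

**Theorem A.** *Let $n\ge2$, let $M_*$ be a pinched hypersurface, and let $\varepsilon>0$. There is a smooth closed embedded solution $M_t$, $t_0\le t<0$, of (1) with the following properties.*

1. *Away from $S$, $M_t$ converges smoothly to $\Psi(M_*)$. Here $\Psi$ is an embedding that fixes $S$, is smooth off $S$, and satisfies $|\Psi-\mathrm{id}|+|d\Psi-\mathrm{id}|<\varepsilon$.*
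2. *At each $p\in S$, $\sigma^{-1}(M_t-p)\to\Sigma\times\mathbb R^{n-2}$ smoothly on compact sets. Moreover, on $M_t$,*
$$|x|=(1+o(1))\,R(z,t-Q(y))\qquad\text{as }(X,t)\to(p,0).$$
3. *The solution is tame with exponent $q$, in the sense of Section 2. In particular, its maximal curvature is comparable to $|t|^{-1/4}$.*

**Corollary.** *Let $M'\subset\mathbb R^{n+1}$, $n\geq 2$, be any closed connected embedded hypersurface, and let $S$ be any nonempty finite set. Some hypersurface isotopic to $M'$ stays embedded under (1) until a finite time, when it pinches exactly at the points of $S$.*

**Theorem B.** *Let $M_t$, $t_0\le t<0$, be any tame solution of (1). This includes the solutions of Theorem A and of [W, Theorem 1.2]. There is a smooth submanifold $\mathcal W\ni0$ of finite codimension in the full space $C^{4,1/2}(M_{t_0})$ with the following property. The flow from the normal graph of any $\varphi\in\mathcal W$ is smooth and embedded for $t_0<t<0$. It becomes singular at time $0$, at the same points as $M_t$ and with the same blow-up limits.*

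The quantitative form is (10) below.

For a single pinch in $\mathbb R^3$ we can identify the codimension. Let $L$ evolve a function on $\Sigma$ by the linearised flow along $\sigma\Sigma$ from $t=-1$ to $t=-1/16$, and then pull it back to $\Sigma$ by dilation. We show that, on functions of polynomial growth, the eigenvalues of $L$ of modulus at least $1/2$ have finite total algebraic multiplicity. Write it as $N+6$. The six accounts for time translation, three translations and two tilts of the axis.

**Theorem C.** *Consider a solution from [W, Theorem 1.2], or from Theorem A with $n=2$ and one singular point. There is a $C^1$ submanifold of $C^{4,1/2}(M_{t_0})$ through $0$, of codimension $N$, whose flows pinch at a nearby point and time with a rotated copy of $\Sigma$ as blow-up limit.*

Thus $N=0$ would give an open set of pinching surfaces, with no symmetry assumed. I do not determine $N$.

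**Theorem D.** *For $1\le j\le n-2$, some closed embedded solution of (1) in $\mathbb R^{n+1}$ pinches exactly along a round $j$-sphere, with blow-up limit $\Sigma\times\mathbb R^{n-2}$.*

Theorem W is the only non-classical input to the constructions. Nonradial finite-codimensional stability, and the lifting of a lower-dimensional profile to an isolated singularity, have precedents for the semilinear heat equation in [CRS] and [MRS]. The ansatz $t-Q(y)$ is analogous to the flat blow-up profiles of [BK]. The reduction used for Theorem D follows [CLSZ].

The main tool is Proposition 4, which inverts the linearised flow with almost any prescribed order of vanishing at the singular points. We use it three times: to build approximate solutions, to correct them, and to prove stability.

## 2. Tame families

Let $M_t$, $t_0\le t<0$, be a smooth family of closed embedded hypersurfaces, not necessarily solving (1). Parametrise it over a fixed manifold so that $\partial_tX=V\nu$. Let $S$ be a nonempty finite set, and let $\rho_*\ge0$ be a Lipschitz function on $\mathbb R^{n+1}$ vanishing on $S$. Put
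$$d=\sigma+\operatorname{dist}(X,S),\qquad \rho=\sigma+\rho_*(X).$$
Then $\sigma\le\rho\le Cd$.

**Definition.** The family is *tame*, with exponent $q\ge1$, if the following hold for some $S$, $\rho_*$ and $c>0$.

- **(T1)** $\rho\ge c\,d^q$ on the family.
- **(T2)** About each of its points $(X,t)$, the family is a single graph in a parabolic cylinder of radius $c\rho(X,t)$, restricted to times in $[t_0,0)$. After rescaling the cylinder to unit size, the space-time derivatives of each order of the graph function are bounded independently of $(X,t)$.
- **(T3)** For each $p\in S$ there is a smooth, properly embedded, nonflat hypersurface $\Gamma_p$ with $\lambda^{-1}(M_{\lambda^4t}-p)\to\sigma\Gamma_p$ as $\lambda\to0$. The convergence is smooth, with multiplicity one, on compact subsets of $\mathbb R^{n+1}\times(-\infty,0)$.

We call the rescaled cylinders in (T2) *charts*. Taking $c$ small, $\rho$ and $d$ vary by at most a factor $2$ on each chart. Since $\sigma\le\rho$, the numbers
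$$a_j=\limsup_{t\to0}\,\max_{M_t}\big(\sigma^{1+j}|\nabla^j\mathrm{II}|+\sigma^{3+j}|\nabla^jV|\big)$$
are finite, where $\mathrm{II}$ is the second fundamental form.

Consider a normal graph $X+u\nu$, with unit normal $\nu_u$. Let $F(u)$ be its value of $V+\Delta H$, divided by $\langle\nu,\nu_u\rangle$. The graph solves (1) exactly when $F(u)=0$. We have
$$F(u)=E+Pu+\mathcal N(u),\qquad E=V+\Delta H,\qquad P=\partial_t+\Delta^2+P_2. \tag{2}$$
Here $P_2$ has order at most two, and its coefficients are polynomials in $\mathrm{II},\nabla\mathrm{II},\nabla^2\mathrm{II}$. Indeed, the variation of $H$ is $\Delta u+|\mathrm{II}|^2u$, and the variation of $\Delta$ involves only $u$ and $\nabla u$.

The remainder $\mathcal N$ contains no time derivative of $u$. In a chart, with $\rho$ frozen at the centre, $\rho^3\mathcal N(u)$ is a smooth function of the spatial $4$-jet of $u/\rho$ near zero. This function vanishes to second order and has uniformly bounded derivatives.

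We use classical Schauder theory [So, A], with spatial Hölder exponent $1/2$ and temporal exponent $1/8$, in two forms.

**(S1)** Consider $\partial_t+\Delta^2+(\text{lower order})$ with uniformly smooth coefficients, on a complete manifold of bounded geometry and a bounded time interval. The Cauchy problem is uniquely solvable in the uniform parabolic $C^{4,1/2}$ space, for initial data in $C^{4,1/2}$ and source in the parabolic $C^{0,1/2}$ space. The constant depends on finitely many bounds for the geometry and the coefficients.

The same holds with the local norms divided by a weight $W$ satisfying $|\nabla\log W|\le1$, *with a constant independent of $W$*. To see this, smooth $\log W$ at unit scale and conjugate the operator.

**(S2)** The $C^{4,1/2}$ norm of $u$ on a smaller cylinder is controlled by $\sup|u|$ and the $C^{0,1/2}$ norm of $Pu$ on a larger one. If the larger cylinder meets the initial time, the $C^{4,1/2}$ norm of the initial data is added. The cylinders may be truncated at any common final time. Away from the initial time, the analogous higher-order estimates hold.

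Throughout, $\chi_0$ is a smooth cutoff equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

## 3. Linear theory

Fix a tame family. Let $t_k=-16^{-k}$ and $\sigma_k=2^{-k}$. Take real parameters $\gamma$ and $K\geq0$ with $b:=\gamma+K\ge1$.

### 3.1. One time step

Measure lengths on $M_{t_k}$ in units of $\sigma_k$, and put $\vartheta=\operatorname{dist}(X,S)/\sigma_k$ there. On the disjoint union $\Gamma=\bigsqcup_p\Gamma_p$ put $\vartheta=|X|$. Let $B_k$ and $B$ be the spaces of functions on $M_{t_k}$ and on $\Gamma$ with norm
$$\|v\|=\sup_X\,W(\vartheta(X))^{-1}|v|_{C^{4,1/2}(\text{unit geodesic ball at }X)},\qquad W(\vartheta)=(b+\vartheta)^b.$$
Note that $|\nabla\log W|\le1$ for every $b$.

Let $L_k:B_k\to B_{k+1}$ be the solution operator of $Pu=0$. Define $L:B\to B$ by $(Lv)(X)=u(X/2,-1/16)$, where $Pu=0$ on $\sigma\Gamma$ and $u(\cdot,-1)=v$. Set
$$A_k=2^\gamma L_k,\qquad A=2^\gamma L.$$

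**Lemma 1.** *There is $K_0\geq0$, depending only on $n$ and on upper bounds for finitely many $a_j$, such that the following holds for $K\ge K_0$. The operators $A$ and $A_k$ are uniformly bounded. For some cutoff $\chi=\chi_0(\vartheta/\vartheta_0)$ and all large $k$,*
$$\|(1-\chi)A\|\le\tfrac12,\qquad\|(1-\chi)A_k\|\le\tfrac12. \tag{3}$$

*Proof.* For large $k$, the rescaled geometry and coefficients on $[t_k,t_{k+1}]$ are controlled by the $a_j$. So are those of the limit $\sigma\Gamma$.

A point with value $\vartheta$ at time $t_{k+1}$ had value $\vartheta/2+O(1)$ at time $t_k$. By (S1), the local norm of $A_kv$ at that point is at most
$$C_0\,2^\gamma\,W(\vartheta/2)\,\|v\|,$$
with $C_0$ independent of $b$ and $\gamma$. The same holds for $A$.

Now $2^\gamma W(\vartheta/2)/W(\vartheta)\to2^{-K}$ as $\vartheta\to\infty$. Multiplication by $1-\chi$ increases local norms by a factor bounded independently of $\vartheta_0\geq1$. Choose $K_0$ large in terms of $C_0$ and this factor, and then choose $\vartheta_0$ large. ∎

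Assume $K\ge K_0$ from now on. By interior regularity, $\chi A$ is compact. By (3), the spectrum of $A$ outside the closed disc of radius $1/2$ therefore consists of isolated eigenvalues of finite algebraic multiplicity.

Let $\Lambda$ be the set of $\gamma\in\mathbb R$ such that $L$ has a complex eigenfunction, lying in $B$ for some $b$, with eigenvalue of modulus $2^{-\gamma}$. Applying the preceding paragraph with integers $b\to\infty$ shows that $\Lambda$ is countable.

Fix $\gamma\notin\Lambda$. Let $\Pi$ be the Riesz projection of $A$ for the spectrum outside the unit circle. Put $Z=\operatorname{ran}\Pi$ and $D(\gamma)=\dim Z<\infty$. For some $\theta\in(1/2,1)$,
$$\|A^j|_{\ker\Pi}\|+\|(A|_Z)^{-j}\|\le C\theta^j\qquad(j\ge0). \tag{4}$$

### 3.2. Comparison with the limit

By (T3), we can choose $\vartheta_k\to\infty$ so slowly that the part $\{\vartheta\le3\vartheta_k\}$ of the rescaled $M_{t_k}$ is a normal graph over $\Gamma$, with height tending to zero in $C^6$. Transfer functions by this graph, and put $J_kv=\chi_0(\vartheta/\vartheta_k)v$. The maps $J_k:B_k\to B$ are uniformly bounded.

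Call a bounded sequence in $B$ *locally null* if it tends to zero uniformly on compact sets.

**Lemma 2.**

*(a) If $v_i$ is locally null, then $Av_i\to0$ in $C^\infty_{\rm loc}$ and $\Pi v_i\to0$.*

*(b) If $v_k\in B_k$ is bounded and $j\ge1$ is fixed, then $J_{k+j}A_{k+j-1}\cdots A_kv_k-A^jJ_kv_k\to0$ in $C^\infty_{\rm loc}$.*

*(c) There is a linear map $I:Z\to C_c^\infty(\Gamma)$ with $\Pi I=\mathrm{id}$. The space $Z$ does not depend on $K$.*

*Proof.* (a) By (S1) and the Arzelà–Ascoli theorem, the solutions with initial data $v_i$ subconverge locally. Every limit lies in the weighted class and has zero initial data, so it vanishes. By (S2), the convergence is smooth at the final time.

Hence $\|\chi A^jv_i\|\to0$ for each $j\ge1$. Then (3) gives $\limsup_i\|A^jv_i\|\le2^{-j}\sup_i\|v_i\|$. Since $\Pi v_i=(A|_Z)^{-j}\Pi A^jv_i$, letting $j\to\infty$ gives $\Pi v_i\to0$.

(b) Take $j=1$, and pass to a subsequence along which $J_kv_k$ converges locally to some $v\in B$. Consider the rescaled solutions on $M_t$ with data $v_k$, and the solutions on $\sigma\Gamma$ with data $J_kv_k$. By (T3) and (S1), both subconverge to a solution on $\sigma\Gamma$ in the weighted class with data $v$. By uniqueness the two limits agree. The case $j>1$ follows by induction, using (a).

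(c) Elements of $Z=AZ$ are smooth. Cutting them off and using (a) shows that $\Pi(C_c^\infty)$ is dense in $Z$, hence equal to $Z$. This gives $I$.

Let primes refer to a larger $K$. Then $Z\subset Z'$. Also $\ker\Pi\subset\ker\Pi'$, because orbits in $\ker\Pi$ decay. Thus $\Pi'=\Pi$ on $B$, and $Z'=\Pi'(C_c^\infty)=Z$. ∎

By (c), $D(\gamma)$ is the total algebraic multiplicity of the eigenvalues of $L$ of modulus greater than $2^{-\gamma}$, on functions of polynomial growth. In particular, $\Lambda\cap(-\infty,\gamma)$ is finite.

Put $\ell_k=\Pi J_k$. For large $k$ we regard $I$ as a map into $B_k$, and then $\ell_kI=\mathrm{id}$. The next lemma is a Lyapunov–Perron argument.

**Lemma 3.** *There is an integer $m$ such that the following holds for all large $k$. Put $k_i=k+im$ and $T_i=A_{k_{i+1}-1}\cdots A_{k_i}$. Given $s\in\ker\ell_k$ and a bounded sequence $g_i\in B_{k_{i+1}}$, there is a unique bounded sequence $v_i\in B_{k_i}$ with*
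$$v_{i+1}=T_iv_i+g_i,\qquad v_0-I\ell_kv_0=s.$$
*It satisfies $\sup\|v_i\|\le C(\|s\|+\sup\|g_i\|)$, with $C$ independent of $k$.*

*Proof.* Below, $o(1)$ refers to $k\to\infty$ with $m$ fixed, and is uniform in $i$. Lemma 2(a),(b), applied to arbitrary sequences of unit vectors, gives
$$\|\ell_{k_{i+1}}T_i-A^m\ell_{k_i}\|=o(1). \tag{5}$$

Let $v\in\ker\ell_{k_i}$ have norm one. By Lemma 2(b) and (4),
$$\|\chi A_{k_i+j-1}\cdots A_{k_i}v\|\le C\theta^j+o(1)\qquad(1\le j\le m),$$
with $C$ independent of $m$. Iterating (3) yields
$$\|T_iv\|\le2^{-m}+C\sum_{j=1}^m2^{j-m}\theta^j+o(1).$$
Fix $m$ so large that this is at most $1/4$ for large $k$.

Write $v_i=I\zeta_i+s_i$ with $\zeta_i\in Z$ and $s_i\in\ker\ell_{k_i}$. Dropping the subscripts on $\ell$, the recursion becomes
$$\zeta_{i+1}=A^m\zeta_i+\ell g_i+(\ell T_i-A^m\ell)v_i,$$
$$s_{i+1}=(1-I\ell)(T_is_i+T_iI\zeta_i+g_i).$$

First omit the last term of the first equation. By (4), that equation then has a unique bounded solution, obtained by summing backwards from infinity. The second equation is solved forwards from $s_0=s$, since $(1-I\ell)T_i$ has norm at most $1/4+o(1)$ on $\ker\ell$. Both bounds are uniform in $k$. By (5), a Neumann series restores the omitted term. ∎

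### 3.3. Estimates at the geometric scale

Let $[u]_l(X,t)$ be the parabolic $C^{l,1/2}$ norm of $u$ in the chart at $(X,t)$. Space and time are rescaled, but the values of $u$ are not. On the time interval $[t_k,0)$ define
$$w=d^{\gamma+K}\rho^{-K},\qquad\|u\|_{\mathcal X}=\sup w^{-1}[u]_4,\qquad\|f\|_{\mathcal Y}=\sup\rho^4w^{-1}[f]_0.$$

**Proposition 4.** *Let $K\ge K_0$, $\gamma\notin\Lambda$ and $\gamma+K\ge1$. For all large $k$:*

*(a) $P:\mathcal X\to\mathcal Y$ has a right inverse $\mathcal G$, bounded independently of $k$.*

*(b) The map $u\mapsto u(t_k)$ is an isomorphism from $\ker P\subset\mathcal X$ onto a closed subspace of $C^{4,1/2}(M_{t_k})$. The space $IZ$, of dimension $D(\gamma)$, is a complement.*

*Proof.* On $[t_j,t_{j+1}]$,
$$w\le d^b\sigma^{-K}\asymp\sigma_j^\gamma\,W(\vartheta). \tag{6}$$
Also, local norms at scale $\sigma$ are controlled by those at scale $\rho\ge\sigma$.

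Let $f\in\mathcal Y$. By (S1) and (6), the equation $Pu=f$ gives the recursion of Lemma 3 for $v_i=\sigma_{k_i}^{-\gamma}u(t_{k_i})$, with $\|g_i\|\le C\|f\|_{\mathcal Y}$. Choose $u(t_k)$ by that lemma, with $s=0$. Using (S1) between the times $t_{k_i}$, we get
$$|u|\le C\|f\|_{\mathcal Y}\,d^b\sigma^{-K}. \tag{7}$$

The initial value $u(t_k)=\sigma_k^\gamma I\zeta_0$ is supported where $d\asymp\rho\asymp\sigma_k$. So its norm in each chart is at most $Cw\|f\|_{\mathcal Y}$.

It remains to replace $\sigma$ by $\rho$ in (7). For $T<0$, let $\|u\|_T<\infty$ be the $\mathcal X$ norm on $[t_k,T]$. By (S2),
$$\|u\|_T\le C\Big(\|f\|_{\mathcal Y}+\sup_{t\le T}|u|/w\Big). \tag{8}$$

Fix a small $\epsilon>0$. At points where $|t|\ge\epsilon\rho^4$, (7) gives $|u|\le C_\epsilon w\|f\|_{\mathcal Y}$.

At any other point, follow the normal trajectory back to the time $t'=\max(t_k,-\epsilon\rho^4)$. For small $\epsilon$ it stays in one chart, so $u$ changes along it by at most $C\epsilon w\|u\|_T$. At time $t'$, either the initial bound or (7) gives $|u|\le C_\epsilon w\|f\|_{\mathcal Y}$. Therefore
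$$\sup_{t\le T}|u|/w\le C_\epsilon\|f\|_{\mathcal Y}+C\epsilon\|u\|_T.$$
Absorb the last term into (8) and let $T\to0$. This proves (a).

For fixed $k$, the same argument with $f=0$ and arbitrary $s\in\ker\ell_k$ gives an element of $\ker P$, depending boundedly on $s$. Conversely, by (6), every element of $\ker P$ gives a bounded sequence $v_i$. By uniqueness in Lemma 3, it arises from some $s$. Hence the initial values of $\ker P$ form the graph of a bounded map $\ker\ell_k\to IZ$. This proves (b). ∎

## 4. The nonlinear problem

In addition to the hypotheses of Proposition 4, assume
$$\beta:=\gamma+K-q(K+1)>0. \tag{9}$$
By (T1) and $\rho\le Cd$, we then have $c\rho^\gamma\le w\le C\rho\,d^\beta$.

Let $\|u\|'$ be the part of $\|u\|_{\mathcal X}$ that measures the parabolic $C^{0,1/2}$ norms of $u,\dots,\nabla^4u$, omitting $\partial_tu$. Hölder spaces are algebras, and $w/\rho$ is bounded. The description of $\mathcal N$ after (2) therefore shows that $\mathcal N$ is smooth from a ball in $\mathcal X$ to $\mathcal Y$. It also gives
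$$\|\mathcal N(u)-\mathcal N(\bar u)\|_{\mathcal Y}\le C(\|u\|'+\|\bar u\|')\,\|u-\bar u\|'$$
for small $\|u\|'$ and $\|\bar u\|'$, uniformly in $k$.

**Lemma 5.** *Suppose $F(u)=0$ and $\|u\|'$ is small. Then the graphs of $u$ are embedded. On each interval $[t',0)$ with $t'>t_k$, they form a tame solution with the same $S$, $q$ and $\Gamma_p$.*

*Proof.* Both $|u|/\rho$ and $|\nabla u|$ are small. Since $\rho$ is Lipschitz, two points with the same image lie in one chart. There the graph map is injective.

Differentiating the equation and applying (S2) bounds all derivatives of the rescaled height $u/\rho$ in the charts, for $t\ge t'$. This gives (T2), and (T1) is inherited. Finally, $|u|/\rho\le Cd^\beta$, and interpolation gives (T3). ∎

**Proposition 6.** *Suppose $|\partial_t^i\nabla^jE|\le C_{ij}\rho^{\gamma-3-4i-j}$ for all $i,j$. Then for large $k$ there is a solution of $F(u)=0$ on $[t_k,0)$ with $\|u\|'\le C\sigma_k$.*

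*Proof.* Put $u_0=-tE$, so that $E+Pu_0=-tPE$. On $[t_k,0)$, the function $t$ satisfies
$$[t]_0\le C\rho^{1/2}\min(\rho,\sigma_k)^{7/2}\le C\rho^3\sigma_k.$$
Since $\rho^\gamma\le Cw$, it follows that $\|u_0\|'+\|tPE\|_{\mathcal Y}\le C\sigma_k$.

For large $k$, the map
$$v\mapsto\mathcal G\big(tPE-\mathcal N(u_0+v)\big)$$
is therefore a contraction of a ball of radius $C'\sigma_k$ in $\mathcal X$. If $v$ is its fixed point, take $u=u_0+v$. ∎

### Proof of Theorem B

*The manifold at a late time.* Here $E=0$. Choose $K\geq K_0$ and $\gamma\notin\Lambda$ satisfying (9), and fix a large $k$.

By Proposition 4(a) and the implicit function theorem, $F^{-1}(0)$ is a smooth manifold near $0\in\mathcal X$, tangent to $\ker P$. By Proposition 4(b), taking initial values maps it locally diffeomorphically onto a submanifold $\mathcal W_k\subset C^{4,1/2}(M_{t_k})$ of codimension $D(\gamma)$.

*Transport to time $t_0$.* Let $\Phi$ be the flow map for normal heights from time $t_0$ to time $t_k$. By (S1) and the implicit function theorem, it is smooth near $0$. We claim that it is transverse to $\mathcal W_k$ at $0$. Since $IZ\subset C^\infty$, it suffices to show that $\Phi'(0)C^\infty$ is dense in $C^\infty$.

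Suppose a distribution annihilates this range. Solve the adjoint equation backwards from it. The solution $\psi$ is smooth on $[t_0,t_k)$ and vanishes at $t_0$.

We use the classical logarithmic convexity argument for backward uniqueness. Reverse time. Since $P_2$ has order two,
$$\|\psi'+\Delta^2\psi\|_2\le C(\|\psi\|_2+\|\Delta\psi\|_2).$$
Where $\psi\neq0$, put $\mathcal Q=\|\Delta\psi\|_2^2/\|\psi\|_2^2$. Since $\Delta^2\psi-\mathcal Q\psi$ is orthogonal to $\psi$, Young's inequality gives
$$\mathcal Q'=\frac{2\langle\Delta^2\psi-\mathcal Q\psi,\psi'\rangle}{\|\psi\|_2^2}+O(1+\mathcal Q)\le C(1+\mathcal Q).$$
Also $(\log\|\psi\|_2^2)'\ge-C(1+\mathcal Q)$. So a nonzero solution cannot reach zero in finite time. Hence $\psi\equiv0$, the distribution vanishes, and the claim follows.

Near $0$, the set $\mathcal W=\Phi^{-1}(\mathcal W_k)$ is thus a submanifold of codimension $D(\gamma)$. The flow from $\varphi\in\mathcal W$ is a normal graph over $M_t$, with height satisfying
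$$\rho^{-1}|u|+|\nabla u|+\rho|\nabla^2u|\le C\|\varphi\|_{C^{4,1/2}}\,d^\beta. \tag{10}$$
Lemma 5 gives the remaining conclusions.

*Wheeler's solutions are tame with $\rho=d$ and $q=1$.* Condition (T3) is part of [W, Theorem 1.2]. Its proof in [W, §6] shows that the neck is a graph $|x|=r(z,t)$ with $r\asymp\sigma+|z|$. It also shows that $|\partial_z^jr|\le C|z|^{1-j}$ for $1\le j\le4$ and $|z|\ge C\sigma$.

For $|z|\le C\sigma$, the corresponding bounds at scale $\sigma$ follow from (T3). The equation then bounds $r_t$, and (S2) bounds all higher derivatives at scale $d$. Away from the origin the flow converges smoothly to an embedded surface. This gives (T2). ∎

### Proof of Theorem C

Put the singular point at the origin. Here $q=1$, so $\beta=\gamma-1$ and $w\asymp d^\gamma$. Choose $\gamma>1$ with $(1,\gamma]\cap\Lambda=\emptyset$. Then $D(\gamma)=N+6$.

Let $\pi=(a,e,\omega)\in\mathbb R\times\mathbb R^3\times\mathbb R^2$, with $\omega$ perpendicular to the axis of $\Sigma$. Flow the graph of $\varphi$ from time $t_0$ to time $t_k+a$, rotate it by $\omega$, and translate it by $e$. Let $\Phi(\varphi,\pi)$ be the height of the result over $M_{t_k}$. By parabolic smoothing, this map is $C^1$ near $(0,0)$.

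Its derivative in the direction $\pi$ is the value at $t_k$ of
$$\phi=aV+\langle e,\nu\rangle+\langle\omega\times X,\nu\rangle,$$
and $P\phi=0$. Suppose $\phi(t_k)$ is tangent to $\mathcal W_k$. Then $\phi\in\mathcal X$, so $|\phi|\le Cd^\gamma$. Rescale by $\sigma^{-1}$ and let $t\to0$.

- The limit of $\sigma^3\phi$ gives $a=0$, since $\sigma\Sigma$ is not stationary.
- The limit of $\phi$ then gives $e=0$, since $\Sigma$ is invariant under no translation.
- The limit of $\phi/\sigma$ then gives $\omega=0$, since $\Sigma$ has only one axis of revolution.

Write $\mathcal W_k$ locally as the zero set of a submersion into $\mathbb R^{N+6}$, and compose this submersion with $\Phi$. The derivative of the composition is injective in $\pi$, as just shown. It is surjective in $\varphi$, by the proof of Theorem B.

Split the target into the range of the $\pi$-derivative and a complement. Solve the first six equations for $\pi=\pi(\varphi)$. The remaining $N$ equations have surjective derivative at $\varphi=0$, and they define the required manifold. ∎

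## 5. Construction of the pinching flows

Write $\xi=(z,y)$, and put
$$\varrho=(z^4+Q(y)+|t|)^{1/4},\qquad r_0=R(z,t-Q(y)),\qquad r_*=r_0|_{t=0}.$$
By homogeneity, $r_0\asymp\varrho$. Set $\delta=\frac12(1-1/q)$ if $n\ge3$, and $\delta=\frac12$ if $n=2$.

We use three classes of germs at the origin. All are smooth on $\{t\le0\}$ away from the origin.

- $\mathcal O^\kappa$ consists of the functions $f(\xi,t)$ with $|\partial_\xi^j\partial_t^if|\le C_{ij}\varrho^{\kappa-j-4i}$ for all $i,j$.
- $\mathcal S^\kappa$ is the same class for $n=2$, so its elements are functions of $(z,t)$.
- $\mathcal A^\kappa$ consists of finite sums of terms $\mathfrak m(y)f(z,t-Q(y))$, where $\mathfrak m$ is a monomial of some degree $l$ and $f\in\mathcal S^{\kappa-l/q}$.

Exponents add under multiplication. On $\mathcal A^\kappa$, the derivatives $\partial_z$ and $\partial_t$ lower the exponent by $1$ and $4$.

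The key point is that $\partial_y$ lowers it by only $1/q=1-2\delta$. Indeed, $\partial_y$ either lowers $l$ by one, or raises $l$ by $4q-1$ and applies $\partial_t$ to $f$.

Since $|y|\le C\varrho^{1/q}$, it follows that $\mathcal A^\kappa\subset\mathcal O^\kappa$. Also $R\in\mathcal S^1$, so $r_0\in\mathcal A^1$.

### 5.1. Closing up the neck

**Lemma 7.** *Let $M_*$ be a pinched hypersurface and let $h\in\mathcal O^{1+\delta}$. Near each $p\in S$, replace $M_*$ by*
$$|x|=r_*+\chi_0(|\xi|/\eta)\,(r_0+h-r_*). \tag{11}$$
*For small $\eta$ and $t<0$ near $0$, this gives a tame family with exponent $q$ and $\Gamma_p=\Sigma\times\mathbb R^{n-2}$. Near $S$ we have $\rho\asymp\varrho$. The numbers $a_j$ have bounds depending only on $R$ and $Q$, and not on $h$ or $\eta$.*

*Proof.* Take $\rho_*=|x|+|z|+|y|^q$ near each $p$, and positive elsewhere. Near $p$ the radius $r_0+h$ lies in $\mathcal O^1$ and is comparable to $\varrho$. This gives $\rho\asymp\varrho$, (T1) and (T2) there. Away from $S$ the family is smooth and embedded up to $t=0$.

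For (T3), note that
$$\lambda^{-1}(r_0+h)(\lambda\xi,\lambda^4t)=R\big(z,t-\lambda^{4q-4}Q(y)\big)+O(\lambda^\delta)$$
converges to $R(z,t)$ in $C^\infty_{\rm loc}$.

As $(X,t)\to(p,0)$, the contribution of $h$ to $\varrho^{1+j}|\nabla^j\mathrm{II}|$ and $\varrho^{3+j}|\nabla^jV|$ tends to zero. The contribution of $r_0$ is bounded in terms of $R$ and $Q$, and $\sigma\le\varrho$. Outside any fixed neighbourhood of $S$, the unscaled quantities are bounded, so they contribute nothing to $a_j$. ∎

Pinched hypersurfaces exist. For small $\eta_1$ and $\chi_1=\chi_0(|\xi|/\eta_1)$, an example with one singular point is
$$|x|^2=\chi_1r_*^2+(1-\chi_1)(9\eta_1^2-|\xi|^2). \tag{12}$$

### 5.2. Approximate solutions of arbitrary order

For a hypersurface $|x|=r(\xi,t)$, equation (1) takes the form
$$\mathcal R[r]:=r_t-G(r,\partial r,\dots,\partial^4r)=0.$$
The function $G$ is smooth for $r>0$. It is homogeneous of degree $-3$ when $\partial^ir$ is given degree $1-i$. With the outward normal, $E=\mathcal R[r]/\sqrt{1+|\partial r|^2}$.

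On functions independent of $y$, $\mathcal R$ reduces to the operator for $n=2$. Let $P_0$ be the linearisation of that operator at $R$.

**Lemma 8.** *For $\kappa\in\mathbb R$, $f\in\mathcal S^{\kappa-4}$ and $\epsilon>0$, there is $v\in\mathcal S^{\kappa-\epsilon}$ with $P_0v=f$ near the origin.*

*Proof.* Apply Lemma 7 to (12), with $n=2$ and $h=0$. The resulting tame family equals $\sigma\Sigma$ near the origin.

Since $\sigma\Sigma$ is an exact solution, its radial and normal linearisations are conjugate. That is, $P(\iota v)=\iota P_0v$ near the origin, where $\iota=(1+R_z^2)^{-1/2}$. Both $\iota$ and $1/\iota$ lie in $\mathcal S^0$.

Choose $\gamma\in(\kappa-\epsilon,\kappa)\setminus\Lambda$, and then $K$ large. Proposition 4 allows $\gamma$ of either sign, and here $w\asymp\varrho^\gamma$ near the origin.

Cut off $\iota f$ in space and solve $Pu=\iota f$ by Proposition 4(a). By (S2), $u$ satisfies the derivative bounds of order $\gamma$ near the origin, up to $t=0$. There $P$ commutes with rotations about the $z$-axis. Average $u$ over these rotations and divide by $\iota$. ∎

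**Lemma 9.** *For every $\gamma$ there is $h\in\mathcal A^{1+\delta}$ with $\mathcal R[r_0+h]\in\mathcal O^{\gamma-3}$.*

*Proof.* Let $P_0$ act on $\mathcal A^\kappa$ with $y$ as a parameter, its coefficients being evaluated at $(z,t-Q(y))$. We claim that
$$\mathcal R[r_0]\in\mathcal A^{-3+2\delta}+\mathcal O^{\gamma-3}. \tag{13}$$
We also claim that, for $h\in\mathcal A^{1+\delta}$ and $v\in\mathcal A^\kappa$ with $\kappa\ge1+\delta$,
$$\mathcal R[r_0+h+v]-\mathcal R[r_0+h]-P_0v\in\mathcal A^{\kappa-4+\delta}+\mathcal O^{\gamma-3}. \tag{14}$$

Take the spatial jet of $r_0$, and set to zero every entry that involves a $y$-derivative. Taylor expand $G$ about this jet.

By homogeneity, the coefficient of a product of increments of orders $i_1,\dots,i_l$ is an element of $\mathcal S^{-3+\sum(i_j-1)}$, evaluated at $(z,t-Q(y))$. An increment of order $i$ lies in $\mathcal A^{1-i+\delta}$. Hence the terms of degree $l$ lie in $\mathcal A^{-3+l\delta}$, and the integral remainder of degree $l$ lies in $\mathcal O^{-3+l\delta}$. Stop the expansion when $l\delta\ge\gamma$.

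For $r_0$ itself, the constant term cancels $\partial_tr_0$, because $R$ is a solution. Every nonzero increment contains a $y$-derivative, and so gains $2\delta$. This proves (13).

In (14), the linear terms in $v$ without $y$-derivatives form $P_0v$. The other linear terms gain $2\delta$. Each remaining term contains a factor from $v$ and a further increment, and so gains at least $\delta$. This proves (14).

Now suppose $\mathcal R[r_0+h]\in f+\mathcal O^{\gamma-3}$, with $f\in\mathcal A^{\kappa-4}$ and $\kappa\ge1+2\delta$. By (13), this holds for $h=0$. Apply Lemma 8 to the coefficient of each monomial in $f$. This gives $v\in\mathcal A^{\kappa-\delta/2}\subset\mathcal A^{1+\delta}$ with $P_0v=-f$.

By (14), replacing $h$ by $h+v$ raises $\kappa$ by $\delta/2$. After finitely many steps the residual lies in $\mathcal O^{\gamma-3}$. ∎

For $n=2$ one can simply take $h=0$.

### 5.3. Proof of Theorem A

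We make the choices in the following order.

1. By Lemmas 1 and 7, one value $K=K_0$ works for all the families (11), whatever $h$ and $\eta$ are. Fix it.
2. The set $\Lambda$ depends only on $\Sigma\times\mathbb R^{n-2}$. Choose $\gamma\notin\Lambda$ satisfying (9).
3. Choose $h$ by Lemma 9.
4. Choose $\eta$ small and form the family (11).

Near $S$, the residual $E$ satisfies the hypothesis of Proposition 6, by Lemma 9. Away from $S$ it is smooth up to $t=0$, so the hypothesis holds there too. For large $k$, Proposition 6 and Lemma 5 give a tame solution on $[t_k/2,0)$. Its singular set is $S$, and its blow-up limits are $\Sigma\times\mathbb R^{n-2}$. The curvature bounds follow from (T2) and (T3).

Near $p$ we have $|h|\le C\varrho^{1+\delta}$ and $|u|\le C\varrho\,d^\beta$. Also $r_0\asymp\varrho$, and $r_0$ is Lipschitz in $\xi$. Hence $|x|=(1+o(1))r_0$ on the solution.

At $t=0$, the family (11) is a radial displacement of $M_*$ of $C^1$ size $O(\eta^\delta)$. The solution is a further normal displacement, of $C^1$ size at most $C(\eta)\sigma_k$. Both displacements are smooth off $S$ and vanish on $S$. Their composition $\Psi$ is injective, by the argument in Lemma 5. Taking $\eta$ small and then $k$ large gives property 1. ∎

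### 5.4. Proof of the Corollary

Translate $M'$ off $S$. Place a small copy of (12) at each point of $S$. Join the copies to $M'$ by thin disjoint tubes, attached away from $S$. The result is a pinched hypersurface, to which we apply Theorem A.

After the replacement (11), each copy of (12) has the form $|x|^2=f(\xi)$. Here $f>0$ for $|\xi|<3\eta_1$, and $f=9\eta_1^2-|\xi|^2$ for $|\xi|\ge2\eta_1$. Linear interpolation between $f$ and $9\eta_1^2-|\xi|^2$ is an isotopy to a small round sphere.

Attaching such spheres by tubes does not change the isotopy class of $M'$. Neither does passing to a small normal graph. ∎

### 5.5. Proof of Theorem D

Put $n'=n-j\ge2$. A hypersurface in $\mathbb R^{n'+1}\cap\{|z|<1/2\}$ generates an $O(j+1)$-invariant hypersurface in $\mathbb R^{n+1}$ by the substitution $z=|z'|-1$, $z'\in\mathbb R^{j+1}$. Equation (1) becomes
$$V=-(\Delta+\nabla\phi\cdot\nabla)(H-\partial_\nu\phi),\qquad\phi=j\log(1+z). \tag{15}$$

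After rescaling, every term containing $\phi$ carries a positive power of the scale. These terms therefore preserve the chart bounds and the principal part of $P$. They do not change the limit operator $L$, and for large $k$ they do not affect the constant $K_0$. So Section 3, Lemma 5 and Proposition 6 hold for (15), with the same proofs.

The radial operator acquires terms $(1+z)^{-i}G_i$ for $1\le i\le3$, where $G_i$ is homogeneous of degree $i-3$. Since $(1+z)^{-i}\in\mathcal S^0$, these terms gain at least $1\ge2\delta$ in the Taylor expansion. Hence (13), (14) and Lemma 9 hold with the same $P_0$.

Now apply the proof of Theorem A to equation (15) and the pinched hypersurface (12) in dimension $n'$. The generated flow is embedded, and it becomes singular exactly on the sphere $\{x=0,\ y=0,\ |z'|=1\}$. The orbits flatten under blow-up, so the limit is $\Sigma\times\mathbb R^{n'-2}\times\mathbb R^j$. ∎
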